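\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rop}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title{Metastability and crises of piecewise hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We perturb a piecewise hyperbolic map with several mixing attractors, in any dimension, so that orbits can pass between the attractors. The transitions follow a finite Markov chain, up to an error smaller than every power of the size $\ep$ of the perturbation, and this chain determines the weights of the physical measure. At a heteroclinic crisis the transition probabilities are asymptotic to $\ep^\gamma\Phi(\log\ep)$, where $\gamma$ is given by the eigenvalues of a saddle and $\Phi$ is periodic. This proves the piecewise smooth form of a scaling law predicted by Grebogi, Ott and Yorke, and it applies to the Lozi map. In contrast with expanding interval maps, the physical measure can fail to converge even for a transverse family.
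\end{abstract}

\section{Introduction}

An arbitrarily small change of a parameter can destroy a chaotic attractor. Past the critical parameter, an orbit follows the former attractor for a long time and then leaves it abruptly, perhaps for another former attractor. This event is called a crisis \cite{GOY,GORY}. Two basic questions are how long the orbit stays, and what share of its time it gives to each former attractor.

For piecewise expanding interval maps the answers are known. Gonz\'alez Tokman, Hunt and Wright \cite{GHW} regard the points that change sides as holes. They prove that the invariant density converges to a convex combination of the initial ones, with weights determined by the sizes of the holes in the initial measures. Dolgopyat and Wright \cite{DW} prove that the transitions converge to a Markov process. The extension to piecewise hyperbolic maps in higher dimensions is posed as a problem in \cite{GHW}. We carry it out here, and find that the answer changes.

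An example shows what is new. Consider the Lozi map
\begin{equation}\label{E:lozi}
(X,Y)\mapsto(1-a|X|+bY,\,X),\qquad a=2-b/2+\ep,
\end{equation}
with $b>0$ small. The outer edge of its attractor lies in the unstable manifold of a saddle, whose eigenvalues at $\ep=0$ are $-2$ and $b/2$. At $\ep=0$ a corner of this edge touches the boundary of the basin, and for $\ep>0$ a piece of length about $\ep$ protrudes. Only orbits within about $\ep$ of the edge can escape. They must first spend $n$ steps near the saddle, where $(b/2)^n\approx\ep$, and this should have probability about $2^{-n}$. One therefore expects an escape rate of order $\ep^\gamma$, with
\begin{equation}\label{E:gammalozi}
\gamma=1+\frac{\log 2}{\log(2/b)}.
\end{equation}
This is the heuristic argument of Grebogi, Ott and Yorke \cite{GOY}, with a corner in place of their quadratic tangency, which gives $1/2$ in place of $1$. A proof must deal with the fact that the attractor is fractal and moves by as much as the diameter of the hole. In particular, the initial measure of the hole does not determine the rate.

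Theorem~\ref{thm1} reduces the perturbed dynamics to a finite Markov chain and approximates the physical measure. It allows any number of attractors and any stable and unstable dimensions. It requires no Markov partition and no restriction on returns to the holes, and the rates may have different orders of magnitude. Our main result, Theorem~\ref{thm2}, gives the exact asymptotics of the rates at a heteroclinic crisis: a power of $\ep$ times a periodic function of $\log\ep$. Theorem~\ref{thm3} verifies all the hypotheses for \eqref{E:lozi} with $0<b\le1/3$. It also shows that when two Lozi attractors merge, the weights in the physical measure typically oscillate forever as $\ep\to0$.

We work with densities on unstable leaves, as in the method of standard pairs \cite{CD}, and measure them with the oscillation norm of Keller and Saussol \cite{Ke,Sa}. We prove a Lasota--Yorke inequality that is uniform over all length scales. Loss of memory follows by matching nearby leaves, an idea used in \cite{DL}. The key step for Theorem~\ref{thm2} is that the conditionally invariant measure has a trace on the stable manifold of the saddle, and that this trace converges as $\ep\to0$. For this we split each density into a Lipschitz part and a small remainder, by analogy with the regular and saltus parts in \cite{GHW}. The device of deleting transitional times comes from the probabilistic theory \cite{BL}.

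The one-dimensional theory has been developed in several directions: exchange rates \cite{KL}, intermittent maps \cite{BV}, random maps \cite{GP,MV}, and shrinking metastable sets \cite{BK}. Exponential mixing for a single piecewise hyperbolic map is treated in \cite{Yo,Ch,BG}. In dimension two, Demers and Liverani \cite{DL} prove spectral stability under perturbations and small holes, with errors too large to identify the rates above. Escape through a prescribed hole in a fixed hyperbolic system is studied in \cite{DeW,Ca}, and boundary crises of unimodal maps in \cite{HY}. Oscillations around the power law are known from numerical and heuristic work \cite{KH}. We know of no earlier proof of a crisis exponent that depends on the stable eigenvalue, or of the accompanying oscillations.

Two problems remain open. We do not treat the quadratic tangencies of smooth maps such as the H\'enon map, where hyperbolicity is not uniform. Nor do we treat homoclinic crises, for which \cite{GOY} predicts a different exponent.

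\section{Statement of results}

Write points of $\R^u\times\R^s$ as $z=(x,y)$, where $u\ge1$ and $s\ge0$. Let $\A$ be a finite alphabet, partitioned into $\A_1,\dots,\A_m$. For each $a\in\A$ and small $\ep\ge0$ we are given a map $F_a$ of $\R^{u+s}$ and real functions $h_{a,1},\dots,h_{a,L}$. They are $C^2$ in $(z,\ep)$, with bounded first and second derivatives in $z$. We often omit $\ep$ from the notation.

Put $h_a=\min_lh_{a,l}$. The domains $O_a=\{h_a>0\}$ are assumed disjoint, and $T_\ep=F_a$ on $O_a$. The phase space is a compact set $\Omega_\ep\subset\bigcup_a\{h_a\ge0\}$ such that $T_\ep(\Omega_\ep\cap O_a)\subset\Omega_\ep$ for all $a$. Define
\[
M_{i,\ep}=\Omega_\ep\cap\bigcup_{a\in\A_i}\{h_a\ge0\},\qquad
S_\ep(\delta)=\Omega_\ep\cap\bigcup_{a\in\A}\{|h_a|\le\delta\}.
\]
The sets $M_{i,\ep}$ overlap only in the \emph{singular set} $S_\ep=S_\ep(0)$. For a word $\omega=(a_0,\dots,a_n)$, the \emph{cylinder} $Z_\omega$ is the open set of $z$ with $T^tz\in O_{a_t}$ for $0\le t\le n$.

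\subsection{The initial system and its perturbations}\label{S:model}

\begin{enumerate}
\item[(I1)] \emph{Hyperbolicity.}\\
There are $\sigma_0<1<\lambda$ such that, for all $a$, $z$ and small $\ep$, the blocks of $DF_a=\left(\begin{smallmatrix}A&B\\E&D\end{smallmatrix}\right)$ satisfy
\[
\norm{A^{-1}}^{-1}-\norm B\ge\lambda,\qquad \norm E+\norm D\le\lambda,\qquad \norm B+\norm D\le\sigma_0.
\]
\item[(I2)] \emph{Transverse singularities.}\\
For $\ep=0$, if $z\in\Omega_0$ and $h_a(z)=h_{a,l}(z)=0$, then $|\partial_xh_{a,l}(z)|>|\partial_yh_{a,l}(z)|$.
\end{enumerate}
A \emph{leaf} is the graph of a function $G:\R^u\to\R^s$ with $\norm{DG}\le1$ and $\operatorname{Lip}(DG)\le K_0$. We fix $K_0$ so large that each $F_a$ maps leaves onto leaves; see \S\ref{S:LY}. A \emph{disc} is the part of a leaf over an open ball, and its \emph{volume} is normalized Lebesgue measure in $x$.

\begin{enumerate}
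\item[(I3)] \emph{Invariant sets with mixing dynamics.}\\
For each $i$ we have $T_0(M_{i,0}\setminus S_0)\subset M_{i,0}$, and one of the following holds.
\begin{enumerate}
\item[(I3a)] There is a probability $\mu_i$ such that $T_0^n\nu\to\mu_i$ weakly whenever $\nu$ is the volume of a disc in $M_{i,0}$.
\item[(I3b)] There is a fixed point $p\in M_{i,0}\setminus S_0$ such that every disc in $M_{i,0}$ contains a point whose orbit avoids $S_0$ and tends to $p$.
\end{enumerate}
\end{enumerate}
We will see that (I3b) implies (I3a), so $\mu_i$ is defined in both cases. For the perturbations we assume:
\begin{enumerate}
\item[(P1)] \emph{Nearby phase spaces.}\\
$\Omega_\ep$ lies in an $O(\ep)$-neighborhood of $\Omega_0$. For each $i$, the sets $M_{i,\ep}$, $\ep\ge0$, contain a common open ball.
\item[(P2)] \emph{Expansion dominates complexity.}\\
There are $n\ge1$ and $r>0$ such that, for all small $\ep\ge0$, each ball of radius $r$ meets fewer than $\lambda^n$ of the sets $\Omega_\ep\cap Z_\omega$, where $\omega$ has $n$ letters.
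\end{enumerate}
A \emph{path} is a sequence $(z_t,a_t)$ with $z_t\in\Omega_0$, $h_{a_t}(z_t)\ge0$ and $z_{t+1}=F_{a_t}(z_t)$, all at $\ep=0$. Limits of $T_\ep$-orbit segments as $\ep\to0$ are paths. So (P2) holds for every perturbation if, for some $n$, fewer than $\lambda^n$ paths with $n$ letters start at each point.

\subsection{Main results}

The \emph{hole} in $M_i$ is $H_{i,\ep}=\{z\in M_{i,\ep}\setminus S_\ep:T_\ep z\notin M_{i,\ep}\}$. An \emph{initial distribution} in $M_i$ is a probability carried by $M_{i,\ep}$ whose density on $\R^{u+s}$ is Lipschitz, uniformly in $\ep$. Let $\tau_i$ be the exit time from $M_i$. By Proposition~\ref{P:key} below, the law of $T_\ep^nz$ conditioned on $\tau_i>n$ converges to a measure $\mu_{i,\ep}$ that does not depend on the initial distribution. We put $q_i=\mu_{i,\ep}(H_{i,\ep})$.

An orbit that passes through a hole may come back at once, so we count only lasting transitions. Let $N=\lceil(\log\ep)^2\rceil$. A time $n\ge N$ is \emph{settled in $i$} if $T^{n-N}z,\dots,T^nz\in M_i$. Let $Y_0(z),Y_1(z),\dots$ be the states at the successive settled times. Define
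\[
q_{ij}=\mu_{i,\ep}\{z\in H_{i,\ep}:Y_0(Tz)=j\}\quad(j\ne i),\qquad q_{ii}=1-\sum_{j\ne i}q_{ij}.
\]

\begin{thm}[\textbf{Reduction to a Markov chain}]\label{thm1}
Assume (I1)--(I3), (P1) and (P2). Let $\nu$ be an initial distribution in $M_i$, and let $\ep\to0$.
\begin{enumerate}
\item[(a)] If $q_i>0$, then $q_i\tau_i$ converges in law to an exponential variable of mean one, and $q_i\int\tau_i\,d\nu\to1$.
\item[(b)] Each time $n\ge N$ is settled with probability $1-O(N\ep)$. For every $R>0$, the law of $(Y_k)_{k\le\ep^{-R}}$ is within $O(\ep^R)$, in total variation, of that of a Markov chain with transition matrix $(q_{ij})$.
\item[(c)] Suppose that, for a fixed $R_0$, some state can be reached from every state by transitions of probability at least $\ep^{R_0}$. Let $\pi=\pi(\ep)$ be the stationary vector of the chain. Then for small $\ep$ there is an invariant probability $\mu_\ep$ for which Lebesgue almost every interior point of $\Omega_\ep$ is generic. Moreover,
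\[
\mu_\ep(M_{j,\ep})=\pi_j+O(N\ep),\qquad \mu_\ep-\sum_j\pi_j\mu_j\longrightarrow0\quad\text{weakly}.
\]
\end{enumerate}
\end{thm}

We now describe a \emph{heteroclinic crisis} from $M_i$ to $M_j$, where $j\ne i$. The attractor $\Lambda_i$ is the set of final points $z_0$ of paths $(z_t,a_t)_{t\le0}$ with all letters in $\A_i$. We call such a path a \emph{history} of $z_0$. The \emph{infinitesimal hole} $H_{i,0}$ is the set of accumulation points of $H_{i,\ep}$ as $\ep\to0$.

\begin{enumerate}
\item[(C1)] \emph{A saddle in the attractor.}\\
(I3b) holds for a point $p$ whose only history is constant. In a chart $(v,w)\in\R^u\times\R^s$ near $p$, which is $C^2$ in $(z,\ep)$ and avoids the singular set, $T_\ep(v,w)=(\sA_\ep v,\sD_\ep w)$. Here $\sA_0$ is expanding. The matrix $\sD_0$ is invertible and has a simple eigenvalue $\sigma\in(0,1)$ that exceeds all its other eigenvalues in modulus.
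\end{enumerate}
Such a chart exists, for instance, when the branch at $p$ is affine with suitable eigenvalues. Put $J=|\det\sA_0|$ and $W^s=\{v=0\}$. Let $\Pi$ be the spectral projection of $\sD_0$ for $\sigma$.
\begin{enumerate}
\item[(C2)] \emph{Contact along the unstable manifold of $p$.}\\
$H_{i,0}\cap\Lambda_i$ is one point $z_H$. All its histories visit the same sequence of points, and this sequence tends to $p$.
\end{enumerate}
Choose a point $z_*=(v_*,0)$ far back in this sequence, $n_*$ steps before $z_H$. An \emph{exit path} is a path $(z_t,a_t)_{0\le t\le n_*+1}$ with $z_0=z_*$, $z_{n_*}=z_H$, and $a_t\in\A_i$ exactly for $t\le n_*$. Its word is an \emph{exit word}.
\begin{enumerate}
\item[(C3)] \emph{Nondegenerate contact.}\\
Exit words exist, and they all end in $\A_j$. There is $1\le k\le u$ such that each exit word $\omega$ satisfies $Z_\omega=\{\phi_0>0,\dots,\phi_k>0\}$ near $z_*$. The $\phi_l$ are $C^2$ in $(v,w,\ep)$ and vanish at $(z_*,0)$. At that point, with $\Psi=\sum_l\phi_l$:
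\begin{itemize}
\item $\partial_v\phi_1,\dots,\partial_v\phi_k$ are independent, $\partial_v\Psi=0$, and $\partial^2_v\Psi$ is negative definite on their common kernel;
\item $\kappa_\omega:=\partial_\ep\Psi>0$;
\item $\xi_\omega(w):=-\partial_w\Psi\cdot\Pi w$ is positive whenever $(0,w)\in\Lambda_i\setminus\{p\}$.
\end{itemize}
\end{enumerate}
In words, the unstable manifold touches $M_j$ at a face of codimension $k$ and crosses with positive speed, and the rest of the attractor lies behind it. The case $k=u$ is a corner. The condition is unchanged if $z_*$ is moved further back.
\begin{enumerate}
\item[(C4)] \emph{Few singular paths reach $W^s$.}\\
Fix any $t$. Consider the paths $(z_l,a_l)_{0\le l\le n}$ with letters in $\A_i$ such that $z_n\in W^s$ and $z_l\in S_0$ for some $l\ge n-t$. The number of their words is $o(\lambda^{un})$ as $n\to\infty$.
\item[(C5)] \emph{No immediate second exit.}\\
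No path with letters in $\A_j$ that starts at the final point of an exit path meets $H_{j,0}$.
\end{enumerate}
These two conditions replace the non-recurrence assumption of \cite{GHW}. For example, (C4) holds if no path leads from $\Lambda_i\cap S_0$ to $W^s$. We write $f\sim g$ if $f/g\to1$.

\begin{thm}[\textbf{The scaling law at a crisis}]\label{thm2}
Assume the hypotheses of \S\ref{S:model} and (C1)--(C5). Then, as $\ep\to0$,
\[
q_{ij}\sim q_i\sim\ep^{\gamma}\,\Phi(\log\ep),\qquad\text{where}\quad
\gamma=\frac{u+k}2+\frac{\log J}{\log(1/\sigma)}.
\]
The function $\Phi$ is positive and continuous, and has period $\log(1/\sigma)$. It is given by \eqref{E:Phi}, and depends on the perturbation only through the numbers $\kappa_\omega$. It is not constant if $\{\Pi w:(0,w)\in\Lambda_i\}$ has zero length.
\end{thm}

\begin{remark}\label{R:weights}
Suppose that there are two states $l,r$, and that each has a heteroclinic crisis to the other. Theorems~\ref{thm1} and \ref{thm2} give
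\[
\frac{\pi_l}{\pi_r}\sim\ep^{\gamma_r-\gamma_l}\,\frac{\Phi_r(\log\ep)}{\Phi_l(\log\ep)}.
\]
So if $\gamma_l>\gamma_r$, then $\mu_\ep\to\mu_l$, whatever the positive speeds at which the holes open.
\end{remark}

\subsection{Examples}\label{S:ex}

Fix $0<b\le1/3$ and $\kappa>0$. Let
\[
T_\ep(x,y)=(f(x)+by,\,x),\qquad
f(x)=\begin{cases}-a-a_l(x+1),&x\le-1,\\ ax,&|x|\le1,\\ a-a_r(x-1),&x\ge1,\end{cases}
\]
where $a=a_r=2-b/2+\ep$ and $a_l=2-b/2+(2\kappa-1)\ep$. This is a piecewise affine homeomorphism of the plane. We will construct an invariant quadrilateral $\Omega_\ep$. The stable line of the origin divides it into a left half $M_l$ and a right half $M_r$. On $\{x\ge-1\}$, the substitution $(x-1,y-1)=(a+b-1)(X,Y)$ turns $T_\ep$ into \eqref{E:lozi}. Under the Lozi map, an orbit that leaves $M_r$ tends to infinity. Thus $\tau_r$ is the lifetime of its chaotic transient.

\begin{thm}[\textbf{Crises of Lozi attractors}]\label{thm3}
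Let $\gamma$ be given by \eqref{E:gammalozi}. There is a positive, continuous, nonconstant function $\Phi$ of period $\log(2/b)$, depending only on $b$, with the following properties.
\begin{enumerate}
\item[(a)] For every initial distribution in $M_r$, the lifetime for the Lozi map \eqref{E:lozi} is asymptotically exponential, with mean asymptotic to $\ep^{-\gamma}/\Phi(\log\ep)$.
\item[(b)] For small $\ep>0$, the map $T_\ep$ has a unique physical measure $\mu_\ep$ in $\Omega_\ep$. It satisfies $\mu_\ep-\pi_l\mu_l-\pi_r\mu_r\to0$, where
\[
\frac{\pi_l}{\pi_r}\sim\kappa^{-\gamma}\frac{\Phi(\log\ep)}{\Phi(\log\ep+\log\kappa)}.
\]
For all $\kappa$ outside a discrete subset of $(0,\infty)$, the measure $\mu_\ep$ has no weak limit as $\ep\to0$.
\end{enumerate}
\end{thm}

\begin{remark}
The hole $H_{r,\ep}$ lies within $O(\ep)$ of the rightmost point of $M_{r,0}$. Conjugating $T_\ep$ by a translation of order $\ep$ therefore makes $\mu_r(H_{r,\ep})=0$, while the rates do not change. So the hole ratio of \cite{GHW}, which is computed with the initial measures, cannot give the weights here.
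\end{remark}

\section{Proofs of the main theorems}

The letters $C$, $c$ and $\theta<1$ denote positive constants independent of $\ep$. Their values may change from line to line.

\subsection{Properties of measures carried by leaves}\label{S:prop}

A \emph{pair} $(G,\rho)$ consists of a leaf and a bounded Borel function $\rho\ge0$ on $\R^u$, such that the part of the leaf over $\{\rho>0\}$ lies in one set $M_{i,\ep}$. It defines the measure $\rho\,dx$ on the leaf. Let $\osc_t\rho(x)$ be the supremum minus the infimum of $\rho$ on the open ball $B(x,t)$. Put
\[
\norm\rho_r=\int\rho\,dx+\sup_{0<t\le r}\frac rt\int\osc_t\rho\,dx.
\]
A \emph{family} is a finite sum of pairs, and its norm is the sum of their norms. The image under $T^n$ of the part of a pair in $Z_\omega$, where $\omega=(a_0,\dots,a_n)$, is a pair $(G_\omega,\rho_\omega)$. In this way $T^n$ acts on families.

For a measure $\nu$, let $\norm\nu_r$ be the infimum of $\liminf\norm{\nu_k}_r$ over sequences of families converging weakly to $\nu$. This functional is homogeneous, subadditive and lower semicontinuous. We write $|\nu|$ for the mass. We also write $\norm\cdot=\norm\cdot_{r_0}$, where the small constant $r_0$ is fixed in \S\ref{S:LY}. Slicing horizontally shows that initial distributions have bounded norm.

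For $\nu$ on $M_i$, put $P_i\nu=(T\nu)|_{M_i}$. A \emph{test function} is a function bounded by $1$ that is either $1$-Lipschitz or a measurable function of the forward sequence of letters.

\begin{prop}[\textbf{Regularity and loss of memory}]\label{P:key}
There is $C_0\ge1$ such that the following hold, with $K=8C_0$, for all small $\ep\ge0$ and all $r\le r_0$.
\begin{enumerate}
\item[(i)] \emph{A Lasota--Yorke inequality at every scale.}\\
For families and for measures of finite norm,
\[
\sum_{\omega=(a_0,\dots,a_n)}\norm{T^n(\nu|_{Z_\omega})}_r\le C_0\theta^n\norm\nu_r+C_0|\nu|.
\]
\item[(ii)] \emph{Bounds given by the norm.}\\
We have $\sup\rho\le C\norm\rho$ and
\[
\nu(S(\delta))\le C(\delta/r)\norm\nu_r,\qquad \nu(H_{i,\ep})\le C(\ep/r)\norm\nu_r.
\]
A family of mass $1$ and norm at most $2K$ dominates, pair by pair, a combination of volumes of discs of a fixed radius $r_*$, with total weight at least $c$.
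\item[(iii)] \emph{Equilibrium within each set.}\\
There is a probability $\mu_{i,\ep}$ of norm at most $2C_0$ with $P_i\mu_{i,\ep}=(1-q_i)\mu_{i,\ep}$. For $\nu$ on $M_i$ and every test function $\varphi$,
\[
\bigl|P_i^n\nu(\varphi)-|P_i^n\nu|\,\mu_{i,\ep}(\varphi)\bigr|\le C\theta^n\norm\nu.
\]
Also $\mu_{i,\ep}\to\mu_{i,0}=\mu_i$ weakly. If $\norm\nu\le X|\nu|$ and $X\ep\le c$, then $\norm{P_i^n\nu}\le CX|P_i^n\nu|$ for all $n$.
\item[(iv)] \emph{A criterion for global mixing.}\\
Fix $\ep$. Suppose there are $j$, $n$ and $x_0>0$ with this property: for each family $\nu$ of mass $1$ and norm at most $2K$, the family $T^n\nu$ has a subfamily in $M_j$ of mass $x\ge x_0$ and norm at most $Kx$. Then there are an invariant probability $\mu_\ep$ of norm at most $C_0$, and constants $C_\ep$ and $\theta_\ep<1$, such that
\[
\bigl|T^t\nu(\varphi)-|\nu|\,\mu_\ep(\varphi)\bigr|\le C_\ep\theta_\ep^t\norm\nu
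\]
for all $t$, all $\nu$ and all test functions $\varphi$.
\end{enumerate}
\end{prop}

We prove this in \S\ref{S:tech}. By (ii) and (iii), an initial distribution loses a fraction $O(\ep)$ of its mass at each step. So its normalized images under $P_i$ do converge to $\mu_{i,\ep}$. In particular $q_i=O(\ep)$.

\subsection{Proofs}

\subsubsection*{Proof of Theorem~\ref{thm1}}

We use only that $\norm\nu$ is bounded. Note that $\theta^N$ is smaller than every power of $\ep$. Roman numerals refer to Proposition~\ref{P:key}.

\emph{(a)} By (i) and (ii), the probability of a change of state at any given step is $O(\ep)$. Apply (iii) at time $N$, with $\varphi$ the indicator of survival for a further number of steps. This gives
\[
\sup_n|\nu(\tau_i>n)-(1-q_i)^n|=O(N\ep),
\]
which proves the convergence in law. The same estimate holds for all the measures $P_i^n\nu/|P_i^n\nu|$, since their norms are bounded. Hence $\nu(\tau_i>l\lceil1/q_i\rceil)\le2^{-l}$, and the means converge.

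\emph{(b)} The first claim follows from the same bound on changes of state. Next we show that long gaps between settled times are rare. Fix $t$. Let $x_l$ be the probability that the state changes in each of the windows $[t+(2l'-1)N,\,t+2l'N]$, $1\le l'\le l$. By (i), the image of this event at time $t+2lN$ has norm at most $C$. After $N$ or more further steps its norm is at most $C(\theta^N+x_l)$. So by (ii),
\[
x_{l+1}\le CN\ep(\theta^N+x_l).
\]
Thus for each $R$ there is $l$ such that, for all $t$,
\begin{equation}\label{E:gap}
\nu\{\text{no time in }(t,t+2lN]\text{ is settled}\}\le\ep^{3R}.
\end{equation}
The same argument, with the spaces between windows tending to infinity, shows that almost every orbit has infinitely many settled times.

Let $n_k$ be the settled time that defines $Y_k$. Fix $n$ and $\mathbf y=(y_0,\dots,y_k)$. The event $\{n_k=n,\ (Y_0,\dots,Y_k)=\mathbf y\}$ has the form
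\[
E_{\mathbf y}\cap\{T^{n-N}z,\dots,T^nz\in M_{y_k}\}.
\]
Here the $E_{\mathbf y}$ are disjoint, and are determined by the letters up to time $n-N$. By (i), $\sum_{\mathbf y}\norm{T^{n-N}(\nu|_{E_{\mathbf y}})}\le C$. On this event, $Y_{k+1}=j$ is a condition on the letters of $T^nz$, and its $\mu_{y_k,\ep}$-measure is $q_{y_kj}$. Apply (iii) for each $n\le2lN(k+1)$, and use \eqref{E:gap} to discard larger $n$. We obtain
\[
\sum_{\mathbf y,j}\bigl|\nu(Y_{\le k}=\mathbf y,\,Y_{k+1}=j)-q_{y_kj}\,\nu(Y_{\le k}=\mathbf y)\bigr|\le C(k+1)(lN\theta^N+\ep^{3R}).
\]
The total variation distance in (b) is at most the sum of these errors over $k\le\ep^{-R}$, which is $O(\ep^R)$.

\emph{(c)} Let $j$ be the state that can be reached from all others. Since $q_{jj}\ge1/2$, every entry in column $j$ of the $m$th power of the transition matrix is at least $(\ep^{R_0}/2)^m$.

We check the criterion in (iv). Let $\nu$ be a family as described there. By (b) and \eqref{E:gap}, there is a fixed integer $R_1$ such that some time $n\le R_1N$ is settled in $j$ with probability $x\ge\ep^{R_1}$. Take the corresponding subfamily of $T^n\nu$, and iterate it by $P_j$ until time $(R_1+1)N$. By (iii) its mass is then at least $x/2$. By (i) its norm is at most $C\theta^N+C_0x\le2C_0x$. So (iv) applies and gives $\mu_\ep$.

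Multiplication by a nonnegative Lipschitz function $\varphi$ increases norms by a bounded factor. So (iv) shows that $\sum_{t<n}(\varphi\circ T^t-\mu_\ep(\varphi))$ has second moment $O(n)$ under any measure of finite norm, for fixed $\ep$. The Borel--Cantelli lemma along the squares gives almost sure convergence of the averages. Taking Lipschitz densities with small supports proves that almost every interior point is generic.

Finally, let $B_i=\{z:z,\dots,T^Nz\in M_i\}$ and $\alpha_i=\mu_\ep(B_i)$. Then $\mu_\ep(M_i)=\alpha_i+O(N\ep)$. The first return map to $\bigcup B_i$ preserves $\mu_\ep$, so (iii) gives $\alpha_{i'}=\sum_i\alpha_iq_{ii'}+O(\theta^N)$ for every $i'$. By the bound on column $j$ and Doeblin's contraction, $\alpha/\sum\alpha_i=\pi+O(\theta^N\ep^{-mR_0})$. Invariance and (iii) also give
\[
\mu_\ep(\varphi)=\sum_i\alpha_i\mu_{i,\ep}(\varphi)+O(N\ep)
\]
for Lipschitz $\varphi$. Since $\mu_{i,\ep}\to\mu_i$, the proof is complete.\qed

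\subsubsection*{Proof of Theorem~\ref{thm2}}

Write $\mu=\mu_{i,\ep}$, $q=q_i$, $P=P_i$, $J_\ep=|\det\sA_\ep|$ and $\beta=(u+k)/2$. Let $F$ be the linear map $(\sA_\ep,\sD_\ep)$. We use norms in which $\sA_\ep^{-1}$ and $\sD_\ep$ are contractions.

We will often use the following compactness fact. Endpoints of $T_\ep$-orbit segments in $M_i$ approach $\Lambda_i$ as their length tends to infinity and $\ep\to0$. Since $\mu=(1-q)^{-n}P^n\mu$, this applies to $\mu$-almost every point.

Let $U=\{|v|,|w|\le\varrho\}$ with $\varrho$ small. Vectors tangent to leaves are expanded, so leaves are uniformly transverse to $W^s$. Hence a leaf that meets $U$ is, near $p$, a graph $w=\Gamma(v)$ with bounded $C^{1,1}$ norm. Let $m_\Gamma$ be the measure $dv$ on this graph. The only history of $p$ is constant. So if $\varrho$ and $\ep$ are small, $\mu$-almost every point that maps into $U$ lies in the chart. Therefore
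\[
(1-q)\mu(E)=\mu(F^{-1}E)\qquad\text{for }E\subset U.
\]

Let $\chi_0$ be a nonincreasing Lipschitz function of $|w|$, equal to $1$ for $|w|\le\varrho/2$ and to $0$ for $|w|\ge\varrho$. Put $\chi(w)=\chi_0(w)-\chi_0(\sD_\ep^{-1}w)$. This function is nonnegative and vanishes near $w=0$. We regard both as functions on $U$. Iterating the last identity gives
\begin{equation}\label{E:layers}
\int_E\chi_0\,d\mu=\sum_{n\ge0}(1-q)^{-n}\int_{F^{-n}E}\chi\,d\mu,\qquad E\subset U.
\end{equation}
Indeed, the bound on $\sup\rho$ in (ii) shows that the remainder after $n$ terms is at most $C(1-q)^{-n}J_\ep^{-n}$. The $n$th term describes orbits that have spent $n$ steps near $p$. To evaluate it we need to know $\chi\mu$ very close to $W^s$.

\begin{lemma}[\textbf{The trace on the stable manifold}]\label{L:trace}
There is a nonzero finite measure $\vartheta$, with compact support in $\{w\neq0:(0,w)\in\Lambda_i\}$, that has the following property. For every $\eta>0$ there is $r_1>0$ such that, for all small $\ep\ge0$, there are measures $\Theta^-\le\Theta^+$ on the space of leaves with
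\begin{equation}\label{E:sandwich}
\int m_\Gamma\,d\Theta^-\le\chi\mu\le\int m_\Gamma\,d\Theta^+\quad\text{on }\{|v|<r_1\}.
\end{equation}
They satisfy $|\Theta^+|\le C$ and $|\Theta^+-\Theta^-|\le C\eta$, and $\xi_\omega(\Gamma(0))\ge c$ on their supports for every exit word. Their images under $\Gamma\mapsto\Gamma(0)$ are within $C\eta$ of $\vartheta$ in the bounded Lipschitz distance. The constants $C,c$ do not depend on $\eta$.
\end{lemma}

\begin{proof}
We choose in turn a small $\delta$, a large $t$, a large $n$, a small $r_1$, and a bound on $\ep$. The measure $\mu$ is a weak limit of families $(1-q)^{-n}P^n\nu$ with $\norm\nu\le K$, and we may assume $(1-q)^{-n}\le2$. Multiply each pair of such a family by $\chi$, and take its density with respect to $m_\Gamma$. Give its leaf two weights, the infimum and the supremum of this density on $\{|v|<r_1\}$. This defines $\Theta^\pm$ for the family. By (i) and (ii), $|\Theta^+|\le C$.

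A leaf of positive weight contains a point in the support of $\chi$ that has $|v|<r_1$ and a past of length $n$ in $M_i$. By compactness and (C3), $\xi_\omega(\Gamma(0))\ge c$ when $n$ is large and $r_1,\ep$ are small.

We now bound $|\Theta^+-\Theta^-|$. The factor $\chi\,|dx/dv|$ is uniformly Lipschitz and contributes $O(r_1)$. It remains to bound the sum of the oscillations of the densities of $P^n\nu$ over $\{|v|<r_1\}$, on the leaves of positive weight. Split each density $\rho$ of $P^{n-t}\nu$ as $\rho^\flat+\rho^\sharp$, where
\[
\rho^\flat(x)=\inf_{x'}\bigl(\rho(x')+\delta^{-1}|x-x'|\sup\rho\bigr).
\]
Then $\rho^\flat$ is nonnegative and Lipschitz with constant $C\norm\rho/\delta$, and $0\le\rho^\sharp\le\osc_\delta\rho$. So the $\rho^\sharp$ have total mass at most $C\delta$ and total norm at most $C/\delta$. By (i) and (ii), the suprema of their images under $P^t$ add up to at most $C(\delta+\theta^t/\delta)$. Choose $\delta$ and then $t$ to make this less than $\eta$.

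Call a word with $n+1$ letters \emph{bad} if it is counted in (C4). Along any word, the supremum of a density decreases by a factor of at least $\lambda^{un}$. So the bad words contribute less than $\eta$ when $n$ is large.

For the other words, compactness gives $\delta'>0$ with the following property for small $r_1$ and $\ep$. An orbit segment that has such a word and ends in $U\cap\{|v|<r_1\}$ avoids $S(\delta')$ at its last $t+1$ points. If $r_1$ is small enough, the part of its leaf over $\{|v|<r_1\}$ is then not cut during the last $t$ steps. The image of $\rho^\flat$ is therefore Lipschitz there. These oscillations add up to at most $C_tr_1/\delta$, which is less than $\eta$ for small $r_1$.

Leaves that meet a compact set form a compact space in the local $C^1$ topology. So we can pass to limits of $\Theta^\pm$, and we obtain \eqref{E:sandwich} for $\mu$.

For $r<r_1$, let $\vartheta_{r,\ep}$ be the $w$-marginal of $\chi\mu$ on $\{|v|<r\}$, divided by the Lebesgue measure of the ball $\{|v|<r\}$. By \eqref{E:sandwich}, it is within $C(\eta+r)$ of the image of $\Theta^\pm$. Taking $\ep=0$ shows that $\vartheta_{r,0}$ is Cauchy as $r\to0$. Let $\vartheta$ be its limit. It has the stated support because $\mu_i$ is carried by $\Lambda_i$. For fixed $r$ we have $\vartheta_{r,\ep}\to\vartheta_{r,0}$, since $\mu\to\mu_i$ and, by \eqref{E:sandwich}, the set $\{|v|=r\}$ is null for $\chi\mu_i$. This proves that the images of $\Theta^\pm$ are within $C\eta$ of $\vartheta$.

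It remains to show that $\vartheta\ne0$. By (ii) and compactness, $\mu_i$ dominates a nonzero mixture of volumes of discs. By (I3b), for some $n$ a positive share of these discs have $n$th images that cross $W^s$ close to $p$. By invariance and Fatou's lemma, $\int_{|v|<r}\chi_0\,d\mu_i\ge cr^u$ for small $r$. On the other hand, \eqref{E:layers} and \eqref{E:sandwich} at $\ep=0$ bound this integral by $Cr^u(|\vartheta|+\eta)\sum_nJ^{-n}$. As $\eta$ is arbitrary, $\vartheta\ne0$.
\end{proof}

Fix a small neighborhood $V\subset U$ of $z_*$ on which $\chi_0=1$. For an exit word $\omega$, the \emph{cap} of a graph $w=g(v)$ is the set $\{v:(v,g(v))\in Z_\omega\cap V\}$.

\begin{lemma}[\textbf{The size of a cap}]\label{L:cap}
There is $c_\omega>0$, depending only on $T_0$ and the $\phi_l$ at $\ep=0$, such that the following holds. Suppose $\norm g_{C^1}+\ep\le\delta$, and put $e=\kappa_\omega\ep+\partial_w\Psi\cdot g(v_*)$. As $\delta\to0$, the cap has Lebesgue measure $c_\omega e_+^\beta+o(\delta^\beta)$. It is covered by $C\delta^{\beta-u}$ cubes of side $\delta$. It is empty if $e\le-c\delta$ and $\delta$ is small.
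\end{lemma}

\begin{proof}
Use coordinates $(t,\zeta)\in\R^k\times\R^{u-k}$ centered at $v_*$, with $t_l=\phi_l(v,0,0)$. By (C3) there is a positive definite form $Q$ such that
\[
\Psi(v,0,0)=-Q(\zeta)+o(|t|+|\zeta|^2).
\]
Put $e_l(v)=\phi_l(v,g(v),\ep)-\phi_l(v,0,0)$, which is $O(\delta)$ in $C^1$. The cap is given by
\[
t_l+e_l>0\quad(1\le l\le k),\qquad \sum_{l\ge1}(t_l+e_l)<\Psi(v,0,0)+\sum_{l\ge0}e_l.
\]
If $V$ is small, these inequalities force $|t|+|\zeta|^2\le C\delta$. This gives the covering. On that set each $e_l$ is constant up to $o(\delta)$, and the right side of the last inequality is $e-Q(\zeta)+o(\delta)$. So the cap lies between translates of the sets
\[
\Bigl\{t_l>0,\ \sum t_l+Q(\zeta)<e\pm o(\delta)\Bigr\}.
\]
Their measures scale with the exponent $k+(u-k)/2=\beta$.
\end{proof}

\emph{The measure of the hole.} By (C2) and compactness, $\mu$-typical points that first enter $H_{i,\ep}$ after $n_*$ steps tend to $z_*$ as $\ep\to0$, and they follow exit words. So for small $\ep$,
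\begin{equation}\label{E:hole}
\mu|_{H_{i,\ep}}=(1-q)^{-n_*}\sum_\omega T^{n_*}(\mu|_{Z_\omega\cap V}),
\end{equation}
where the sum is over exit words. Apply \eqref{E:layers} to $E=Z_\omega\cap V$. Each fixed term vanishes for small $\ep$, because its points stay away from $w=0$.

For large $n$ we have $F^{-n}V\subset\{|v|<r_1\}$, so \eqref{E:sandwich} applies. The image $F^nm_\Gamma$ is $J_\ep^{-n}dv$ on the graph of
\[
g(v)=\sD_\ep^n\Gamma(\sA_\ep^{-n}v).
\]
Let $\sigma_\ep=\sigma+O(\ep)$ be the leading eigenvalue of $\sD_\ep$. Then $\norm g_{C^1}\le C\sigma_\ep^n$ near $v_*$. In Lemma~\ref{L:cap} we have
\[
e=\kappa_\omega\ep-\sigma_\ep^n\bigl(\xi_\omega(\Gamma(0))+o(1)\bigr)\qquad\text{as }n\to\infty,\ \ep\to0.
\]
Put $n_\ep=\log\ep/\log\sigma$. Since $\xi_\omega(\Gamma(0))\ge c$, the caps are empty unless $n\ge n_\ep-C$. In that range Lemma~\ref{L:cap} applies with $\delta=C\ep$.

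We have $\ep^\beta J^{-n_\ep}=\ep^\gamma$ and $\ep n_\ep\to0$. So the $n$th term is at most $C\ep^\gamma J^{-(n-n_\ep)/2}$. For bounded $n-n_\ep$ we may replace $\sigma_\ep^n$, $J_\ep^n$ and $(1-q)^n$ by $\sigma^n$, $J^n$ and $1$. Since $\beta\ge1$, the functions $w\mapsto(\kappa_\omega-\sigma^n\xi_\omega(w)/\ep)_+^\beta$ are uniformly Lipschitz in this range of $n$. So replacing $\Theta^\pm$ by $\vartheta$ costs $O(\eta\ep^\gamma)$. As $\eta$ is arbitrary, $q=\ep^\gamma(\Phi(\log\ep)+o(1))$, where
\begin{equation}\label{E:Phi}
\ep^\gamma\Phi(\log\ep)=\sum_\omega c_\omega\sum_{n\in\mathbb Z}J^{-n}\int\bigl(\kappa_\omega\ep-\sigma^n\xi_\omega(w)\bigr)_+^\beta\,d\vartheta(w).
\end{equation}
The series converges locally uniformly in $\ep>0$, and it is positive because $\vartheta\ne0$. Replacing $\ep$ by $\sigma\ep$ multiplies it by $\sigma^\beta/J=\sigma^\gamma$. Hence $\Phi$ is continuous, positive and periodic.

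\emph{The transitions last.} Let $\nu^-$ be the lower bound for $\sum_\omega\mu|_{Z_\omega\cap V}$ obtained from $\Theta^-$. It misses a mass of at most $C\eta\ep^\gamma$. It is a mixture of the measures $dv$ on caps, with total weight at most $CJ^{-n_\ep}$. Almost all these caps lie in $M_i$, because the mixture is dominated by $\mu$.

The boundary of a cap lies in $k+1$ uniformly regular hypersurfaces. By the covering in Lemma~\ref{L:cap}, its density $\rho$ satisfies
\[
\int\osc_\delta\rho\le C\delta\ep^{\beta-1}\quad(\delta\le\ep),\qquad
\int\osc_\delta\rho\le C\delta^u\ep^{\beta-u}\quad(\delta\ge\ep).
\]
Therefore $\norm{\nu^-}_r\le C\ep^\gamma(r/\ep)^u$ for $\ep\le r\le r_0$. Apply (i) and (ii) at the scale $r=\min(r_0,\ep\theta^{-t/u})$:
\[
T^t\nu^-(H_{j,\ep})\le C\ep^\gamma\,\frac\ep r\Bigl(\theta^t\Bigl(\frac r\ep\Bigr)^u+1\Bigr)\le C\ep^\gamma(\theta^{t/u}+\ep).
\]
By (C5) and compactness, for each fixed $t_0$ no mass reaches $H_{j,\ep}$ before time $t_0$ when $\ep$ is small. Sum over $t_0\le t\le N+n_*+1$ and use \eqref{E:hole}. This gives
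\[
0\le q_i-q_{ij}\le C\ep^\gamma(\eta+\theta^{t_0/u}+N\ep).
\]
Hence $q_{ij}\sim q_i$.

\emph{The oscillation.} The right side of \eqref{E:Phi} can be written as $\int(\ep-t)_+^\beta\,d\hat\vartheta(t)$. Here $\hat\vartheta$ is a weighted sum of the images of $\vartheta$ under the maps $\sigma^n\xi_\omega/\kappa_\omega$, and $\hat\vartheta(0,t]\le Ct^{\gamma-\beta}$. If $\Phi$ is constant, taking Laplace transforms shows that $\hat\vartheta$ is a positive multiple of $t^{\gamma-\beta-1}dt$. Under the last hypothesis of the theorem $\hat\vartheta$ is singular, so this is impossible.\qed

\subsubsection*{Proof of Theorem~\ref{thm3}}

\emph{The phase space.} Define positive numbers by
\[
\lambda_a-\sigma_a=a,\qquad \lambda_r-\sigma_r=a_r,\qquad \lambda_a\sigma_a=\lambda_r\sigma_r=b.
\]
At $\ep=0$ we have $\lambda_a=\lambda_r=2$ and $\sigma_a=\sigma_r=\sigma:=b/2\le1/6$. The function $\ell=x+\sigma_ay$ satisfies $\ell\circ T=\lambda_a\ell$ on $\{|x|\le1\}$. For the Lozi map, written in these coordinates, the inequality $a-a|x-1|\le ax$ shows that $\ell$ tends to $-\infty$ once it is negative. This justifies the description of $\tau_r$ in \S\ref{S:ex}.

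The right branch has a fixed point $p=(x_p,x_p)$, with $x_p=(a+a_r)/(1+a_r-b)>1$. In the coordinates
\[
v=(x-x_p)-\sigma_r(y-x_p),\qquad w=-(x-x_p)-\lambda_r(y-x_p),
\]
this branch is $(v,w)\mapsto(-\lambda_rv,\sigma_rw)$. The line $w=0$ meets $x=1$ at a point $z_1$. Its image is
\[
z_r=(\bar x,1),\qquad \bar x=\frac{a+b-\sigma_r}{1-\sigma_r}.
\]
Both $z_r$ and $Tz_r$ lie on $w=0$, and
\begin{equation}\label{E:depth}
\ell(Tz_r)=(1+\sigma_a)\Bigl(\lambda_a-(\lambda_a-1)\frac{a_r-\sigma_a}{1-\sigma_r}\Bigr).
\end{equation}
At $\ep=0$ we have $\bar x=2/(1-\sigma)\le12/5$ and $Tz_r=(-\sigma\bar x,\bar x)$, so \eqref{E:depth} vanishes. There its partial derivatives in $a$ and in $a_r$ both equal
\begin{equation}\label{E:speed}
-\frac{(1+\sigma)(2-\sigma)}{(1-\sigma)(2+\sigma)}<0.
\end{equation}

Define $z_l$ in the same way from the left branch. Let $\Omega_\ep$ be the convex hull of $z_r,Tz_r,z_l,Tz_l$. At $\ep=0$ it is a parallelogram with one diagonal on $\ell=0$. Its half $M_{r,0}$ is the triangle with vertices $z_r$ and $\pm Tz_r$.

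To check invariance it suffices to map the vertices and the points where the sides meet $x=\pm1$. The points $z_1$ and $z_r$ map to vertices. At $\ep=0$, the point $T^2z_r=-\sigma Tz_r$ is interior to $\Omega_0$. The second boundary point $(1,y)$ maps to $(a+by,1)$, where
\begin{equation}\label{E:apart}
1<a-b\bar x\le a+by<\bar x.
\end{equation}
This image is interior to $M_{r,0}$. The left side is symmetric. So $\Omega_\ep$ is invariant for small $\ep$, and both halves are invariant at $\ep=0$.

\emph{The hypotheses of \S\ref{S:model}.} We use four domains: $\{x>1\}$ and $\{|x|<1,\ \ell>0\}$ on the right, and their reflections on the left. Then (I1) holds with $\sigma_0=b$ and some $\lambda>\sqrt2$, since $2-3b/2\ge3/2$. Conditions (I2) and (P1) are clear.

By \eqref{E:apart}, a $T_0$-orbit cannot lie on $x=\pm1$ at two consecutive times. An orbit that reaches $\ell=0$ stays on that line, inside $\{|x|<1\}$, where every $T_\ep$ preserves the sign of $\ell$. So a small ball meets at most $2^{n/2+2}$ cylinders with $n$ letters. This proves (P2).

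For (I3b) we use a length argument of the kind found in \cite{Mi}. Iterate an open arc of a leaf in $M_{r,0}$. Whenever it crosses $x=1$, keep the part with the longer projection on the $x$-axis. After the first step, all points have $y\ge-\sigma\bar x\ge-2/5$. Since $\lambda^2>2$ and lengths are bounded, cuts occur at two consecutive steps infinitely often. We then have an arc in $\{x>1\}$ that joins a point $(1,y)$ to a point $(a+by',1)$, with $y,y'\ge-2/5$. Now $v=x-\sigma y-2a/3$ is negative at the first point and positive at the second. So the arc contains a point with $v=0$, whose orbit tends to $p$ inside $\{x>1\}$.

\emph{The crisis.} Condition (C1) holds with $J=2$, because $T_0$ is injective. The hole lies in $\{x>1\}$. On the triangle $M_{r,0}\cap\{x\ge1\}$, the affine function $\ell\circ T$ vanishes only at $z_r$. With \eqref{E:speed} this gives $H_{r,0}=\{z_r\}$, and (C2) follows.

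There are two exit words, one for each letter at $z_1$. Near $z_1$ their cylinders are given by $\phi_0=-\ell\circ T^2>0$ and $\pm(x-1)>0$. On $w=0$ and at $\ep=0$, with $t=x-1$,
\[
\ell\circ T^2=\begin{cases}(4-2\sigma)\,t,&t>0,\\ \bigl((2-2\sigma)^2-2\sigma\bigr)|t|,&t<0.\end{cases}
\]
Both coefficients are positive. So we can take $\phi_1$ to be a positive multiple of $\pm(x-1)$ such that $\partial_v\Psi=0$, and $k=1$. Since $\partial_v\Psi=0$, the other derivatives of $\Psi$ can be computed along $x=1$. Thus $\kappa_\omega$ is minus the $\ep$-derivative of \eqref{E:depth}, which is positive. Increasing $w$ along $x=1$ lowers $y$ and raises $\ell\circ T^2$. So $\xi_\omega$ is a positive multiple of $w$. Since $w\ge0$ on $\Omega_0$, (C3) holds.

A path that ends on $W^s$ cannot meet $\ell=0$. Each forward image of $\Omega_0\cap\{x=1\}$ is a finite union of segments of leaves, so it meets $W^s$ in a finite set. Hence, for fixed $t$, the paths in (C4) have finitely many final points. Each such point has at most $2^{n/2+1}$ words, by injectivity and \eqref{E:apart}. This proves (C4). The orbit of $Tz_r$ stays on $\ell=0$ and misses $H_{l,0}=\{-z_r\}$, which is (C5).

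Points of $\Lambda_r$ with the same last $n$ letters lie within $Cb^n$ of one leaf. So $\Lambda_r\cap W^s$ is covered by $2^n$ intervals of length $Cb^n$, and it has zero length.

\emph{Conclusion.} Theorem~\ref{thm2} gives $q_{rl}\sim q_r\sim\ep^\gamma\Phi(\log\ep)$ with $\Phi$ nonconstant. Theorem~\ref{thm1}(a) then gives (a). The map $T_0$ is odd, and by \eqref{E:speed} the numbers $\kappa_\omega$ on the left are $\kappa$ times those on the right. So \eqref{E:Phi} gives $q_{lr}\sim(\kappa\ep)^\gamma\Phi(\log\kappa\ep)$. The formula in (b) follows from Theorem~\ref{thm1}(c).

If $\mu_\ep$ converges, then the periodic function $\Phi(t)/\Phi(t+\log\kappa)$ is constant. The constant is $1$, since $\Phi$ is bounded above and below. So $\log\kappa$ is a period of $\Phi$. The periods of a nonconstant continuous function form a discrete group.\qed

\section{Proofs of the properties of the measures}\label{S:tech}

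In \S\ref{S:LY} we follow a single pair and prove parts (i) and (ii) of Proposition~\ref{P:key}. In \S\ref{S:memory} we compare two pairs and prove (iii) and (iv).

\subsection{Regularity of the images of a pair}\label{S:LY}

A branch sends a plane of slope $P$, with $\norm P\le1$, to the plane of slope $\hat P=(E+DP)(A+BP)^{-1}$. By (I1), $\norm{(A+BP)^{-1}}\le\lambda^{-1}$ and $\norm{\hat P}\le1$. Two slopes at the same point satisfy
\begin{equation}\label{E:slope}
\hat P'-\hat P=(D-\hat P'B)(P'-P)(A+BP)^{-1},
\end{equation}
so their difference contracts by $\sigma_0/\lambda$. On a leaf, the induced map $g$ of the $x$-coordinate has $\norm{(Dg)^{-1}}\le\lambda^{-1}$. It is therefore a diffeomorphism of $\R^u$. The image of the leaf is a graph whose derivative has Lipschitz constant at most $\sigma_0K_0+C$. This is at most $K_0$ when $K_0$ is large.

Suppose that two leaves have heights differing by $d_0$ and slopes differing by $d_1$ at a point $x$. By (I1) and \eqref{E:slope}, the corresponding differences for their images, at $g(x)$, are at most
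\begin{equation}\label{E:contract}
\sigma_0d_0\qquad\text{and}\qquad\sigma_0d_1+Cd_0.
\end{equation}

\subsubsection*{Proof of (ii)}
Tile $\R^u$ by cubes $Q$ of diameter $r/2$, and let $Q^+$ be the $r$-neighborhood of $Q$. For $x\in Q$ we have $\sup_Q\rho\le\rho(x)+\osc_r\rho(x)$. Each $Q^+$ meets boundedly many cubes, so
\begin{equation}\label{E:cubes}
\sum_Q|Q|\sup_{Q^+}\rho\le C\norm\rho_r.
\end{equation}
In particular,
\begin{equation}\label{E:scales}
\sup\rho\le Cr^{-u}\norm\rho_r,\qquad \norm\rho\le Cr^{-u-1}\norm\rho_r.
\end{equation}

Let $\delta\le r\le r_0$, with $r_0$ and $\ep$ small. Suppose that the leaf over $Q$ contains a point of $\Omega_\ep$ at which $h_a=h_{a,l}\in[-\delta,\delta]$. By (I2) and compactness, the gradient of $x\mapsto h_{a,l}(x,G(x))$ is bounded below and nearly constant on $Q$. So $S(\delta)$ occupies a fraction at most $C\delta/r$ of $Q$. Now \eqref{E:cubes} gives the bound on $\nu(S(\delta))$ for families; it is trivial for $\delta>r$. The bound passes to weak limits, because $S(2\delta)$ is a neighborhood of $S(\delta)$ in $\Omega_\ep$.

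Suppose that $z\in M_{i,\ep}$ and that neither $z$ nor $T_\ep z$ lies in $S_\ep(C\ep)$. By (P1) there is $z'\in\Omega_0$ within $O(\ep)$ of $z$. If $C$ is large, then $z'$ and $T_0z'$ are nonsingular and have the same letters as $z$ and $T_\ep z$. So $z\notin H_{i,\ep}$ by (I3). Hence
\[
H_{i,\ep}\subset S(C\ep)\cup T^{-1}S(C\ep).
\]
The bound on the holes now follows from (i), whose proof below does not use it.

For the last claim, replace each density by its infimum on each cube of a grid of side $2r_*$. This loses a mass of at most $CKr_*<1/2$. Then keep only the inscribed balls.

\subsubsection*{Proof of (i)}
Iterating (P2) gives $\lambda_1<\lambda$ with the following property. For each $n$, every small enough ball meets at most $C\lambda_1^n$ of the sets $\Omega_\ep\cap Z_\omega$ with $\omega=(a_0,\dots,a_n)$. Fix $n$, and take $r_0$ small depending on $n$. We identify $Z_\omega$ with its intersection with the leaf, in the coordinate $x$.

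At most $C\lambda_1^n$ words have $\rho1_{Z_\omega}\not\equiv0$ on a given $Q^+$. Each of their cylinders is defined by the positivity of $L(n+1)$ functions. If one of these functions vanishes somewhere on $Q^+$, then it is small at a point of $\Omega_\ep\cap Z_\omega$. By (I2), its gradient is bounded below and nearly constant on $Q^+$. So for $t\le r$, the points of $Q$ within $t$ of its zero set occupy a fraction at most $Ct/r$ of $Q$, where $C$ depends only on $u$. At these points $\osc_t(\rho1_{Z_\omega})\le\sup_{Q^+}\rho$. Away from all the zero sets, $\osc_t(\rho1_{Z_\omega})\le\osc_t\rho$. By \eqref{E:cubes},
\begin{equation}\label{E:cut}
\sum_\omega\int\osc_t(\rho1_{Z_\omega})\le C(n+1)\lambda_1^n\,\frac tr\,\norm\rho_r,
\end{equation}
with $C$ independent of $n$.

We have $\rho_\omega\circ g=\rho1_{Z_\omega}/|\det Dg|$, where $g$ is now the map induced by $n$ steps. Its inverse contracts by $\lambda^{-n}$, and $\log|\det Dg|$ is Lipschitz with a constant depending on $n$. Changing variables gives, for $t\le r_0$,
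\[
\int\osc_t\rho_\omega\le2\int\osc_{\lambda^{-n}t}(\rho1_{Z_\omega})+C_nt\int\rho1_{Z_\omega}.
\]
Together with \eqref{E:cut}, and after reducing $r_0$, this yields
\begin{equation}\label{E:LY}
\sum_\omega\norm{\rho_\omega}_r\le C(n+1)(\lambda_1/\lambda)^n\norm\rho_r+2\int\rho.
\end{equation}
Choose $n_0$ so that the first coefficient is at most $1/4$ for $n=n_0$. Then fix $r_0$ to suit all $n\le n_0$. Iteration proves (i) for families.

Measures of finite norm give no mass to $S$. So restriction to cylinders and the action of $T$ are continuous along weakly convergent sequences of bounded norm. This extends (i) and \eqref{E:LY} to measures.

\subsection{Loss of memory}\label{S:memory}

We construct $\mu_{i,\ep}$ by a fixed point argument, as in \cite{PY}. Let $X\ge8$ and $X\ep\le c$. Let $\nu$ be a probability on $M_i$ with $\norm\nu\le X$. Then $|P_i^{n_0}\nu|\ge1/2$ and, by \eqref{E:LY}, $\norm{P_i^{n_0}\nu}\le X/2$. So $\nu\mapsto P_i^{n_0}\nu/|P_i^{n_0}\nu|$ preserves the set of such measures. This proves the last claim of (iii).

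This set is convex and compact, and by (P1) it is nonempty for a fixed large $X$. The Schauder--Tychonoff theorem gives $\nu$ with $P_i^{n_0}\nu=e^{n_0}\nu$ for some $e=1-O(\ep)$. Normalizing $\sum_{t<n_0}e^{-t}P_i^t\nu$ gives an eigenmeasure $\mu_{i,\ep}$ of $P_i$. Its norm is at most $2C_0$ for small $\ep$, by (i) with a fixed large $n$.

We prove (iii) and (iv) together. For (iv), let $\Rop=T$. For (iii), let $\Rop$ act on measures on $M_i$ by
\[
\Rop\nu=P_i\nu+(|\nu|-|P_i\nu|)\mu_{i,\ep}.
\]
In this case $\Rop^n\nu-|\nu|\mu_{i,\ep}=P_i^n\nu-|P_i^n\nu|\mu_{i,\ep}$. In both cases $\Rop$ preserves mass, and
\[
\norm{\Rop^n\nu}\le C_0\theta^n\norm\nu+3C_0|\nu|.
\]

It suffices to consider test functions that are Lipschitz or depend on finitely many letters. For $t>0$, let $\Delta(t)$ be the supremum of $|\Rop^n(\nu-\nu')(\varphi)|$ over such $\varphi$, over $n\ge t$, and over probabilities $\nu,\nu'$ of norm at most $K$. Put $\Delta(t)=2$ for $t\le0$. Our aim is to show that $\Delta$ decays exponentially.

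Suppose that $\nu,\nu'$ have the same mass, at most $x$, and have norms at most $xX$ with $X\ge2$. Then
\begin{equation}\label{E:recover}
|\Rop^n(\nu-\nu')(\varphi)|\le x\,\Delta(n-C\log X).
\end{equation}
To see this, add the same multiple of $\mu_{i,\ep}$ to both so that their masses become $x$. After $C\log X$ steps their norms are at most $Kx$.

Call two pairs $(G,\rho)$ and $(G',\rho)$ with the same density \emph{$\eta$-close at scale $r$} if $|G-G'|\le\eta r$ and $\norm{DG-DG'}\le\eta$ on $\{\rho>0\}$.

\begin{lemma}[\textbf{Matching nearby discs}]\label{L:match}
There are constants $C_*$ and $\theta<1$, independent of $\eta$ and $r$, such that the following holds for small $\eta$ and all $r\le r_0$. If $\nu,\nu'$ are the volumes of two discs of radius $r$ that are $\eta$-close at scale $r$, then
\[
|\Rop^n(\nu-\nu')(\varphi)|\le C_*\eta\sum_{l\ge0}\theta^l\Delta(n-n_1-C_*l),
\]
where $n_1$ depends only on $\eta$ and $r$.
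\end{lemma}

\begin{proof}
First take any two $\eta$-close pairs and iterate them at most $n_0$ times. We claim that their image densities satisfy
\begin{equation}\label{E:mismatch}
\sum_\omega\int|\rho_\omega-\rho'_\omega|\le C\eta\norm\rho_r.
\end{equation}
Fix $\omega$. Let $Z,Z'$ be its cylinders on the two leaves, and let $g,g'$ be the induced maps. If $\rho(x)>0$ and $x$ belongs to just one of $Z,Z'$, then one of the two orbits meets $S(C\eta r)$. So $\int\rho|1_Z-1_{Z'}|\le C\eta\norm\rho_r$ by (i) and (ii).

Put $x'=g'^{-1}g(x)$. If $\rho(x)$ or $\rho(x')$ is positive, then $|x-x'|<C\eta r$ and $|\det Dg(x)|/|\det Dg'(x')|=1+O(\eta)$. After the change of variables by $g$, the rest of the error is therefore at most
\[
C\int\osc_{C\eta r}(\rho1_{Z'})+C\eta\int\rho.
\]
Now \eqref{E:cut} proves \eqref{E:mismatch}.

Starting from the two discs, iterate in blocks of $n_0$ steps. After each block, retain the density $\min(\rho_\omega,\rho_\omega')$ on both image leaves, and set the rest aside. In case (iii) we retain only words with letters in $\A_i$. We also cancel the common multiple of $\mu_{i,\ep}$ and set aside the excess, whose mass is bounded by \eqref{E:mismatch}.

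By \eqref{E:contract}, the pairs retained after $l$ blocks are $C\eta\theta^l$-close at scale $r$. Let $b_l$ be the sum of their norms $\norm\cdot_r$. The norm of a minimum is at most the sum of the two norms, so \eqref{E:LY} gives $b_{l+1}\le b_l/2+4$. Also $b_0$ is bounded independently of $r$. Hence $b_l\le C$.

The two measures set aside in block $l$ have equal masses, which are at most $C\eta\theta^l$ by \eqref{E:mismatch}. Their norms are at most $Cr^{-u-1}$ by \eqref{E:scales}. So \eqref{E:recover} bounds their contribution by the $l$th term of the series.

Shorten the last block so that it ends at time $n$. The pairs retained at that time contribute at most $C\eta\theta^{n/n_0}$. For Lipschitz $\varphi$, this follows from their distance. If $\varphi$ depends on finitely many letters, continue the matching under $T$. Retained pairs have the same letters and the same mass, so only the mass set aside later contributes, and it obeys the same bound. This last term is absorbed by the series, since $\Delta=2$ on the negative axis.
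\end{proof}

Fix a small $\eta$ with $C_*\eta/(1-\theta)\le1/2$. Say that two discs $W,W'\subset M_i$ \emph{approach each other} if there are $n$, words $\omega,\omega'$ with letters in $\A_i$, and a closed ball of radius $r\le r_0$, with the following property. The sets $T^n(W\cap Z_\omega)$ and $T^n(W'\cap Z_{\omega'})$ contain graphs over this ball, and these satisfy $|G-G'|<\eta r$ and $\norm{DG-DG'}<\eta$.

\begin{lemma}\label{L:approach}
Under $T_0$, any two discs in $M_{i,0}$ approach each other.
\end{lemma}

\begin{proof}
In case (I3b), all late images of both discs contain graphs over a fixed small ball centered at the $x$-coordinate of $p$. By \eqref{E:contract}, the $C^1$ distance between these graphs tends to zero.

In case (I3a), let $\nu,\nu'$ be the two volumes. Call a point of either disc \emph{good at time $n$} if the density of its image pair is positive on the ball of radius $2r$ around its image. At all other points the density is at most its oscillation on that ball. So by (i) the other points have mass at most $Cr$ for large $n$. Fix $r$ with $Cr<1/10$ and $K_0r<\eta/10$. Fix $t$ with $2\sigma_0^t<\eta/10$.

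The measure $\mu_i$ has finite norm, so almost all its orbits are nonsingular. Given $\delta>0$, choose finitely many disjoint sets of diameter less than $\delta$, each inside a cylinder with $t+1$ letters. We can arrange that their boundaries are $\mu_i$-null and that their total $\mu_i$-measure exceeds $9/10$. Both $T^n\nu$ and $T^n\nu'$ tend to $\mu_i$. So for large $n$, one of these sets contains points $T^nz$ and $T^nz'$, with $z\in W$ and $z'\in W'$ both good at time $n+t$.

At time $n+t$ the two points are within $C_t\delta$ of each other. By \eqref{E:slope}, the slopes of their leaves differ by at most $\eta/10+C_t\delta$. If $\delta$ is small, the required inequalities hold on the ball of radius $r$ around either point.
\end{proof}

Approaching each other is an open condition in $(W,W',\ep)$, with the same time, words and ball. The discs of radius $r_*$ in $M_{i,0}$ form a compact set in the $C^1$ topology, and those in $M_{i,\ep}$ tend to this set as $\ep\to0$. So for small $\ep$ we can divide the latter into a bounded number of classes with the following property. For any two classes, all their discs approach each other with the same time, words and ball. These data do not depend on $\ep$.

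Let $\nu,\nu'$ be families in $M_i$ of mass $1$ and norm at most $2K$. By (ii), each of them gives a definite weight to discs from a single class. Hence, for a bounded $n$ and a fixed $c_*\in(0,1/2)$,
\begin{equation}\label{E:split}
\Rop^n\nu=c_*\nu_1+\nu_2,\qquad \Rop^n\nu'=c_*\nu_1'+\nu_2'.
\end{equation}
Here $(\nu_1,\nu_1')$ is a convex combination of couples of discs as in Lemma~\ref{L:match}, with radius from a fixed finite set. The measures $\nu_2,\nu_2'$ are nonnegative. Their norms are bounded, since we have only subtracted multiples of indicators of balls from the densities.

In case (iv), apply this argument to the normalized subfamilies in $M_j$ given by the hypothesis. We again obtain \eqref{E:split}, now with constants depending on $\ep$.

Apply \eqref{E:recover} to $\nu_2-\nu_2'$ and Lemma~\ref{L:match} to $\nu_1-\nu_1'$. Then pass from families to their weak limits. For some $n_2\ge1$ and all $t>0$, we obtain
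\[
\Delta(t)\le(1-c_*)\Delta(t-n_2)+c_*C_*\eta\sum_{l\ge0}\theta^l\Delta(t-n_2-C_*l).
\]
The coefficients have an exponential tail, and their sum is at most $1-c_*/2$. So there is $\theta_1<1$ with
\[
(1-c_*)\theta_1^{-n_2}+c_*C_*\eta\sum_{l\ge0}\theta^l\theta_1^{-n_2-C_*l}\le1.
\]
Induction gives $\Delta(t)\le2\theta_1^t$. In case (iii), $\theta_1$ does not depend on $\ep$.

The estimate in (iii) now follows from \eqref{E:recover}, applied to $\nu$ and $|\nu|\mu_{i,\ep}$ with $x=\norm\nu$. At $\ep=0$ it gives (I3a), with $\mu_i=\mu_{i,0}$. Let $\nu$ be the volume of a disc in the ball of (P1). For each fixed $n$ we have $P_i^n\nu\to T_0^n\nu$ as $\ep\to0$. The uniform estimate therefore gives $\mu_{i,\ep}\to\mu_i$.

In case (iv), compare a probability $\nu$ of finite norm with its images $T^l\nu$. This shows that $T^n\nu$ is weakly Cauchy. Its limit $\mu_\ep$ has norm at most $C_0$ by (i), and so it is invariant. One more application of \eqref{E:recover} proves (iv) and completes the proof of Proposition~\ref{P:key}.\qed

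\begin{thebibliography}{GORY}
\small
\bibitem[BG]{BG} V.~Baladi and S.~Gou\"ezel. Banach spaces for piecewise cone-hyperbolic maps. \emph{J. Mod. Dyn.} 4, 2010.
\bibitem[BK]{BK} P.~B\'alint and \'A.~Kom\'alovics. ACIM instability of piecewise expanding maps through the lens of metastability. arXiv:2609.11704.
\bibitem[BL]{BL} J.~Beltr\'an and C.~Landim. Tunneling and metastability of continuous time Markov chains. \emph{J. Stat. Phys.} 140, 2010.
\bibitem[BV]{BV} W.~Bahsoun and S.~Vaienti. Metastability of certain intermittent maps. \emph{Nonlinearity} 25, 2012.
\bibitem[Ca]{Ca} G.~Canestrari. Linear response for Sinai billiards with small holes. arXiv:2604.19671.
\bibitem[CD]{CD} N.~Chernov and D.~Dolgopyat. Brownian Brownian motion I. \emph{Mem. Amer. Math. Soc.} 198, 2009.
\bibitem[Ch]{Ch} N.~Chernov. Statistical properties of piecewise smooth hyperbolic systems in high dimensions. \emph{Discrete Contin. Dyn. Syst.} 5, 1999.
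\bibitem[DeW]{DeW} M.~Demers and P.~Wright. Behaviour of the escape rate function in hyperbolic dynamical systems. \emph{Nonlinearity} 25, 2012.
\bibitem[DL]{DL} M.~Demers and C.~Liverani. Stability of statistical properties in two-dimensional piecewise hyperbolic maps. \emph{Trans. Amer. Math. Soc.} 360, 2008.
\bibitem[DW]{DW} D.~Dolgopyat and P.~Wright. The diffusion coefficient for piecewise expanding maps of the interval with metastable states. \emph{Stoch. Dyn.} 12, 2012.
\bibitem[GHW]{GHW} C.~Gonz\'alez Tokman, B.~R.~Hunt and P.~Wright. Approximating invariant densities of metastable systems. \emph{Ergodic Theory Dynam. Systems} 31, 2011. arXiv:0905.0223.
\bibitem[GORY]{GORY} C.~Grebogi, E.~Ott, F.~Romeiras and J.~A.~Yorke. Critical exponents for crisis-induced intermittency. \emph{Phys. Rev. A} 36, 1987.
\bibitem[GOY]{GOY} C.~Grebogi, E.~Ott and J.~A.~Yorke. Critical exponent of chaotic transients in nonlinear dynamical systems. \emph{Phys. Rev. Lett.} 57, 1986.
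\bibitem[GP]{GP} C.~Gonz\'alez-Tokman and J.~Peters. Averaging for random metastable systems. 2025.
\bibitem[HY]{HY} A.~J.~Homburg and T.~Young. Intermittency in families of unimodal maps. \emph{Ergodic Theory Dynam. Systems} 22, 2002.
\bibitem[Ke]{Ke} G.~Keller. Generalized bounded variation and applications to piecewise monotonic transformations. \emph{Z. Wahrsch. Verw. Gebiete} 69, 1985.
\bibitem[KH]{KH} K.~Kacperski and J.~A.~Ho{\l}yst. Anomalous oscillations of average transient lifetimes near crises. arXiv:chao-dyn/9811007.
\bibitem[KL]{KL} G.~Keller and C.~Liverani. Rare events, escape rates and quasistationarity: some exact formulae. \emph{J. Stat. Phys.} 135, 2009.
\bibitem[Mi]{Mi} M.~Misiurewicz. Strange attractors for the Lozi mappings. \emph{Ann. New York Acad. Sci.} 357, 1980.
\bibitem[MV]{MV} D.~Marcondes and S.~Vaienti. Metastability of random maps: a resolvent approach. arXiv:2602.12400.
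\bibitem[PY]{PY} G.~Pianigiani and J.~A.~Yorke. Expanding maps on sets which are almost invariant: decay and chaos. \emph{Trans. Amer. Math. Soc.} 252, 1979.
\bibitem[Sa]{Sa} B.~Saussol. Absolutely continuous invariant measures for multidimensional expanding maps. \emph{Israel J. Math.} 116, 2000.
\bibitem[Yo]{Yo} L.-S.~Young. Statistical properties of dynamical systems with some hyperbolicity. \emph{Ann. of Math.} 147, 1998.
\end{thebibliography}

\end{document}
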